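\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb,stmaryrd}
\usepackage{enumitem}
\usepackage[bookmarks=true]{hyperref}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\FinSet}{\mathsf{FinSet}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\Net}{\mathsf{Net}}
\newcommand{\Bis}{\mathsf{Bis}}
\newcommand{\Corel}{\mathsf{Corel}}
\newcommand{\Stoch}{\mathsf{Stoch}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\dead}{\mathsf{dead}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cp}{\mathord{\fatsemi}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\newcommand{\rx}[1]{\xrightarrow{\,#1\,}}
\newcommand{\twoexp}{\textup{\textsc{2-ExpTime}}}
\newcommand{\define}[1]{\emph{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
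\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Black box functors for stochastic reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A black box functor records how an open network appears from outside and forgets
how it is built. For chemical reaction networks, such a functor is known for the
steady states of the deterministic rate equation. In this paper we treat
stochastic mass-action kinetics, where even a small network can have infinitely
many hidden states. We construct a hypergraph functor that identifies two networks
exactly when, in every context, their Markov chains have a common exact
coarse-graining. We prove that equality of these black boxes is decidable, and in
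fact \twoexp-complete, although the corresponding problem for Petri nets without
rates is undecidable. We then prove that it is undecidable whether the boundary
species of two networks have the same law in every context. Hence no effective
black box forgets precisely what cannot be observed. As applications, we show that
equality of stochastic steady states and identifiability of hidden rate constants
are both undecidable.
\end{abstract}

\section{Introduction}

A chemical module meets its surroundings through a few shared species, and the rest
of it is hidden. To black box the module is to replace it by a description that is
good enough for predicting what it does inside any larger system. In categorical
terms, open networks are the morphisms of a hypergraph category, and a black box is
a hypergraph functor out of this category. Fong and Sarazola \cite{FS18} give a
general recipe for such functors, based on decorated corelations \cite{Fon18}. The
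recipe guarantees that black boxes compose. It does not say whether we can tell when
two of them are equal, which is what we must do in order to replace one module by
another.

For the main example of \cite{FS18} this causes no trouble. Baez and Pollard's
functor \cite{BP17} sends a reaction network to the semialgebraic relation that
holds between boundary concentrations and flows at a steady state of the rate
equation, and such relations can be compared by Tarski's algorithm. But the rate
equation is a limit for large numbers of molecules. Underneath it lies a Markov
chain on molecule counts, and the network is then also called a stochastic Petri
net. This paper is about the black boxing problem for that chain.

Here are two networks with a single boundary species $P$, both starting with no
molecules:
\[
\begin{gathered}
0\rx{1}A,\qquad 0\rx{1}B,\qquad 2A\rx{1}A+B,\qquad A\rx{1}P,\qquad B\rx{1}P;\\
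0\rx{2}C,\qquad C\rx{1}P.
\end{gathered}
\]
They ought to have the same black box. Indeed, if we merge all hidden states of the
first that have the same total number of $A$ and $B$ molecules, we obtain the chain
of the second. An exact coarse-graining of this kind is called a \emph{lumping}
\cite{KS60}, and networks with a common lumping are called \emph{bisimilar}
\cite{LS91,HMPR13}. Our first main result says that bisimilarity gives a
compositional and effective black box for all mass-action networks.

\begin{thm*}
There is a hypergraph functor $\blacksquare$ on open stochastic reaction networks
that identifies two networks if and only if they have a common coarse-graining in
every context. Deciding whether $\blacksquare N=\blacksquare N'$ is
\twoexp-complete, already for bimolecular networks.
\end{thm*}

One might have expected the opposite, since Jan\v{c}ar \cite{Jan95} proved that
bisimilarity of Petri nets without rates is undecidable. The earlier positive
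results that we know restrict either the chain or the lumping. Baez and Courser
\cite{BC18} treat coarse-grainings of open Markov processes with finitely many
states, and Cardelli et al.\ \cite{CPT21} compute the coarsest lumping induced by a
partition of the species. We allow infinitely many states and arbitrary lumpings.

The reason for decidability is that mass-action rates are polynomials. We show that
the successive approximations to bisimilarity come from algebraic sets, so they
stabilise by Hilbert's basis theorem. Noetherian arguments of this sort are familiar
for polynomial programs and automata \cite{MS04,Gou10,BDSW17}. To get the sharp
bound we show that the dimension of the part removed at each step never increases.
The same principle bounds chains of ideals in the work of Novikov and Yakovenko
\cite{NY99}, and of Lazi\'c and Schmitz \cite{LS21}.

Bisimilarity does retain some information that no experiment reveals. The ideal
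black box would identify two networks as soon as they are \emph{observationally
equivalent}, meaning that their boundary species have the same law in every context.
Our second main result says that this ideal cannot be reached effectively.

\begin{thm*}
Observational equivalence is undecidable, and the equivalent pairs cannot even be
enumerated. This holds for trimolecular networks in which, almost surely, only
finitely many reactions ever fire.
\end{thm*}

Stochastic reaction networks can simulate Turing machines with small error
\cite{SCWB08}, or correctly in the limit \cite{CDS16}, and some questions about
Petri nets with polynomial weights are known to be undecidable \cite{FHY23}.
Equality in law asks for more: the errors of a simulation must cancel exactly, at
every instant. We first cancel them in total probability, by a signed form of
Jan\v{c}ar's weak simulation of counter machines. We then give a construction that
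removes all dependence on the running time. For bimolecular networks we prove that
observational equivalence has no primitive recursive decision procedure, and we
leave its decidability open.

\paragraph{Outline}
Section~\ref{sec.background} recalls stochastic mass-action kinetics and presents
open networks as decorating data. In Section~\ref{sec.functor} we build the functor
$\blacksquare$ and determine what it forgets (Theorem~\ref{thm.functor} and
Proposition~\ref{prop.abstract}). Section~\ref{sec.decide} contains the decision
procedure and the matching lower bound (Theorem~\ref{thm.complete}).
Section~\ref{sec.law} proves that observational equivalence is undecidable
(Theorem~\ref{thm.law}). Finally, Section~\ref{sec.application} applies these
constructions to steady states and to identifiability.

\section{Background}\label{sec.background}

We fix our conventions for reaction networks, and recall the one case of the
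decorated corelations construction that we need. All numbers in the input to an
algorithm are written in binary.

\subsection{Stochastic reaction networks}

For $x,\alpha\in\N^S$, write
$\ff{x}{\alpha}=\prod_{s\in S}x_s(x_s-1)\cdots(x_s-\alpha_s+1)$. This polynomial in
$x$ is positive if $x\ge\alpha$, and zero at all other points of $\N^S$.

\begin{defn}
A \define{network} on a finite set $S$ of species consists of an initial state in
$\N^S$ and a finite multiset of \define{reactions} $\alpha\rx{\kappa}\beta$, where
$\alpha,\beta\in\N^S$ and the \define{rate constant} $\kappa$ is a positive rational
number. It is \define{bimolecular}, or \define{trimolecular}, if
$\sum_s\alpha_s$ is at most two, or at most three, in every reaction.
\end{defn}

A network defines a continuous-time Markov chain on $\N^S$. In state $x$, the
reaction $\alpha\rx{\kappa}\beta$ fires at rate $\kappa\ff{x}{\alpha}$ and moves the
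chain to $x-\alpha+\beta$. Should infinitely many reactions fire in finite time, we
say the chain \define{explodes}, and we stop it there.

\begin{defn}
Let $X$ be a finite set. An \define{$X$-network} is a network on $X+H$ for some
finite set $H$. We call $X$ its \define{boundary} and $H$ its set of \define{hidden}
species. Its \define{boundary process} is the projection of its chain to $\N^X$.
\end{defn}

\subsection{Decorating data}

Let $\W=\FinSet\cp\Inj^\op$. This is the category whose objects are finite sets and
whose morphisms $X\to Y$ are isomorphism classes of cospans
$X\to M\hookleftarrow Y$ with injective right leg, composed by pushout. A lax
symmetric monoidal functor $F\colon(\W,+)\to(\Set,\times)$ is decorating data for
the factorisation of functions into surjections and injections. We use the following
result; see \cite[Thm.~5.8, Prop.~6.1]{Fon18} and \cite[\S3]{FS18}.

\begin{thm}\label{thm.recipe}
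Such a functor $F$ determines a hypergraph category $F\Corel$. Its objects are
finite sets, and its morphisms $X\to Y$ are isomorphism classes of jointly
surjective cospans $X\to M\leftarrow Y$ decorated by an element of $FM$. A monoidal
natural transformation $\theta\colon F\Rightarrow F'$ determines a hypergraph functor
$F\Corel\to F'\Corel$, which fixes objects and cospans and applies $\theta_M$ to
decorations.
\end{thm}

\subsection{Open networks and contexts}

Let $\Net(X)$ be the set of $X$-networks, up to renaming of hidden species. A
function $f\colon X\to M$ induces $f_*\colon\N^X\to\N^M$ by summing over fibres. We
let a cospan $X\xrightarrow{f}M\hookleftarrow Y$ act on $\Net(X)$ in two steps.
First we \define{merge}, by applying $f_*$ to the boundary part of the initial state
and of both sides of each reaction. Then we \define{hide} the species in
$M\setminus Y$.

The pushout of $M\hookleftarrow Y\to M'$ is $M'+(M\setminus Y)$. So acting by two
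cospans in turn merges and hides the same species as acting by their composite. Both
steps commute with disjoint union, and therefore $\Net\colon\W\to\Set$ is a lax
symmetric monoidal functor.

\begin{defn}
The hypergraph category of \define{open stochastic reaction networks} is
$\Stoch=\Net\Corel$.
\end{defn}

Apart from carrying an initial state, its morphisms are the open reaction networks
of \cite{BP17}, composed by identifying shared species.

\begin{defn}
A \define{context} $\mathcal C[-]$ for $X$-networks takes the disjoint union with a
fixed $K$-network, and then applies a fixed morphism $X+K\to Y$ of $\W$. Two
$X$-networks $N,N'$ are \define{observationally equivalent} if the boundary
processes of $\mathcal C[N]$ and $\mathcal C[N']$ have the same law for every
context $\mathcal C$.
\end{defn}

\section{The bisimulation black box}\label{sec.functor}

In this section we define bisimilarity of $X$-networks, and show that dividing
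$\Net$ by it gives new decorating data. The definition is the lumpable bisimilarity
of Hillston, Marin, Piazza and Rossi \cite{HMPR13}, with the effect of a reaction on
the boundary playing the role of an action.

\subsection{Lumpings}

Write a reaction of an $X$-network as $(a,\alpha)\rx{\kappa}(b,\beta)$, with
$a,b\in\N^X$ and $\alpha,\beta\in\N^H$. Its \define{label} is $\lambda=(a,b)$, and
the label is \define{silent} if $a=b$. For a hidden state $h\in\N^H$ and a set $C$
of hidden states, let $w_\lambda(h,C)$ be the sum of $\kappa\ff{h}{\alpha}$ over the
reactions with label $\lambda$ for which $h-\alpha+\beta\in C$.

\begin{defn}
Given finitely many $X$-networks, a \define{lumping} is an equivalence relation on
the disjoint union of their hidden state spaces such that
\begin{equation}\label{eq.lump}
w_\lambda(h,C)=w_\lambda(h',C)
\end{equation}
for all related $h,h'$, all labels $\lambda$ and all classes $C$, except possibly
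when $\lambda$ is silent and $h\in C$. Two $X$-networks are \define{bisimilar} if
they have the same initial boundary state and some lumping relates their initial
hidden states.
\end{defn}

For a given equivalence relation, it suffices to check \eqref{eq.lump} on a set of
pairs that generates it. It follows that the equivalence relation generated by
several lumpings is a lumping. So is the restriction of a lumping to some of the
networks, and so is the relation identifying two copies of one network. Hence
bisimilarity is an equivalence relation.

\begin{ex}
Take the single reaction $A+B\rx{1}A+B+P$, with boundary $\{P\}$. Two hidden states
$(a,b)$ and $(a',b')$ are related by a lumping exactly when $ab=a'b'$. Thus
bisimilarity need not be described by linear conditions.
\end{ex}

\subsection{Bisimilarity is compositional}

Let $\Bis(X)$ be the set of bisimilarity classes of $X$-networks.

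\begin{thm}\label{thm.functor}
The sets $\Bis(X)$ form a lax symmetric monoidal functor $\W\to\Set$, for which the
quotient map $\Net\Rightarrow\Bis$ is a monoidal natural transformation. It induces
a hypergraph functor
\[
\blacksquare\colon\Stoch\longrightarrow\Bis\Corel .
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm.recipe}, we need only show that merging, hiding and disjoint
union preserve bisimilarity. Let $R$ be a lumping of $N$ and $N'$.

After merging, each function $w_\lambda$ is a sum of old ones, and silent labels
remain silent. So $R$ is still a lumping.

Suppose next that $X=Y+Z$ and we hide $Z$. Relate $(z,h)$ to $(z,h')$ whenever
$h\mathrel Rh'$. The rate with label $(a,b)$ from $(z,h)$ into the class
$\{z'\}\times C$ is
\begin{equation}\label{eq.hide}
\sum_{\substack{c,c'\in\N^Z\\ z-c+c'=z'}}\ff{z}{c}\;w_{((a,c),(b,c'))}(h,C).
\end{equation}
Replacing $h$ by $h'$ can change a term only if $a=b$, $c=c'$ and $h\in C$. In that
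case the label is silent and the class is that of $(z,h)$, so no condition is
imposed.

Finally, take the disjoint union with a third network, and relate $(h,k)$ to
$(h',k)$ whenever $h\mathrel Rh'$. The reactions of the third network contribute
equally from both states. Those of $N$ and $N'$ leave $k$ fixed, and they contribute
equally by \eqref{eq.lump}, again apart from the permitted exception.
\end{proof}

\subsection{What the black box forgets}

We can describe the kernel of $\blacksquare$ without mentioning labels. Say that two
$X$-networks have a \define{common coarse-graining} if there is an equivalence
relation on the disjoint union of their full state spaces such that:
\begin{enumerate}[noitemsep,label=(\roman*)]
\item the initial states are related;
\item related states have the same boundary counts;
\item related states jump at the same total rate into each class other than their
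own.
\end{enumerate}
If neither chain explodes, their boundary processes then have the same law. Indeed,
in both chains the time spent in a class is exponential, and its parameter and the
law of the next class depend only on the class.

\begin{prop}\label{prop.abstract}
Two $X$-networks $N,N'$ are bisimilar if and only if $\mathcal C[N]$ and
$\mathcal C[N']$ have a common coarse-graining for every context $\mathcal C$.
\end{prop}

\begin{proof}
If $N$ and $N'$ are bisimilar, then so are $\mathcal C[N]$ and $\mathcal C[N']$.
Formula \eqref{eq.hide}, with $Z$ the whole boundary, turns a lumping of the latter
into a common coarse-graining.

For the converse, use the context that adds a boundary species $T$ and the reactions
$0\rx1T$, $0\rx1T+A$ and $A\rx1T$ for all $A\in X$. Write states as $(x,t,h)$, and
let $\approx$ be a common coarse-graining. Put $h\mathrel Rh'$ if
$(x,t,h)\approx(x,t,h')$ for some $x$ and $t$.

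The new reactions are the only ones that change $t$, and they fix $h$. By (ii) and
(iii), firing one of them in two related states therefore gives related states.
Hence, if $h\mathrel Rh'$, then for every $x$ we have $(x,t,h)\approx(x,t,h')$ for
all large $t$. In particular $R$ is an equivalence relation.

Let $h\mathrel Rh'$, let $C$ be a class of $R$, and let $\delta\in\Z^X$, with
$\delta\ne0$ or $h\notin C$. The states $(x+\delta,t,k)$ with $k\in C$ form a union
of $\approx$-classes that does not contain $(x,t,h)$. So (iii), applied with $t$
large, gives
\[
\sum_{b-a=\delta}\ff{x}{a}\,w_{(a,b)}(h,C)
=\sum_{b-a=\delta}\ff{x}{a}\,w_{(a,b)}(h',C)
\qquad\text{for all }x\in\N^X .
\]
The functions $\ff{x}{a}$ are linearly independent, so $R$ is a lumping. By (i) and
(ii), the networks are bisimilar.
\end{proof}

\begin{ex}
With boundary $\{P\}$ and one initial molecule of $A$, the networks
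$A\rx1B\rx2P$ and $A\rx2B\rx1P$ are observationally equivalent, since each releases
one $P$ after the sum of the same two exponential delays. They are not bisimilar.
\end{ex}

\section{Comparing black boxes}\label{sec.decide}

Two morphisms of $\Stoch$ have the same image under $\blacksquare$ when their
cospans are isomorphic and their decorations are bisimilar. The first condition is
immediate to check. This section is devoted to the second.

\begin{thm}\label{thm.complete}
Bisimilarity of $X$-networks is decidable in doubly exponential time. It is
\twoexp-hard for bimolecular networks with all rate constants equal to~$1$.
\end{thm}

\subsection{Bisimilarity as an algebraic set}

Fix $X$-networks $N,N'$ with hidden species $H,H'$, and let $d=|H|+|H'|$. By adding
unused species we may assume $d\ge2$. We regard a pair of hidden states as a point
$z=(h,h')$ of $\N^d\subseteq\C^d$.

For each label $\lambda$ that occurs, let $I_\lambda$ and $J_\lambda$ be the
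reactions of $N$ and of $N'$ with that label. Each reaction $i$ has a polynomial
$p_i(z)$, equal to $\kappa\ff{h}{\alpha}$ or $\kappa\ff{(h')}{\alpha}$, and a
displacement $\zeta_i\in\Z^d$, equal to $(\beta-\alpha,0)$ or $(0,\beta-\alpha)$.

If $\lambda$ is silent, we add one \define{idle} element to each of $I_\lambda$ and
$J_\lambda$. Its displacement is $0$, and its polynomial is the sum of the
polynomials of the genuine reactions on the other side. The two sides then have the
same total weight. Consequently, for any equivalence relation relating $h$ to $h'$,
condition \eqref{eq.lump} with its exception says that $I_\lambda$ and $J_\lambda$
send the same weight into \emph{every} class.

\begin{defn}
For $R\subseteq\C^d$, let $\Phi(R)$ be the set of $z\in\C^d$ with the following
property. For each $\lambda$, the set $I_\lambda+J_\lambda$ can be partitioned into
blocks $B$ such that
\begin{gather}
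\sum_{i\in B\cap I_\lambda}p_i(z)=\sum_{j\in B\cap J_\lambda}p_j(z),
\label{eq.balance}\\
z+\zeta_i+\zeta_j\in R
\quad\text{for all }i\in B\cap I_\lambda\text{ and }j\in B\cap J_\lambda .
\label{eq.related}
\end{gather}
Set $R_0=\C^d$ and $R_{n+1}=\Phi(R_n)$.
\end{defn}

The operator $\Phi$ is monotone, so $R_0\supseteq R_1\supseteq\cdots$. There are
finitely many partitions, so $\Phi$ takes algebraic sets to algebraic sets. By
Hilbert's basis theorem the chain stabilises. The next result shows that passing to
complex points has done no harm.

\begin{prop}\label{prop.fixed}
If $R_{n+1}=R_n$, then $R_n\cap\N^d$ is the set of pairs $(h,h')$ that are related
by some lumping.
\end{prop}

\begin{proof}
Given a lumping, let $V\subseteq\N^d$ be the set of pairs it relates, and let
$z\in V$. Put each element with $p_i(z)=0$ in a block of its own, and group the
others by the class of the state they lead to. This shows $V\subseteq\Phi(V)$, and
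by induction $V\subseteq R_n$.

Conversely, let $E$ be the equivalence relation on the hidden states of $N$ and $N'$
generated by $R_n\cap\N^d$. Take $z\in R_n\cap\N^d$ and partitions witnessing
$z\in\Phi(R_n)$. Discard from each block the elements with $p_i(z)=0$. Those that
remain have positive weight and lead to states with nonnegative counts. By
\eqref{eq.balance}, a block is now either empty or meets both $I_\lambda$ and
$J_\lambda$. In the second case \eqref{eq.related} shows that all its elements lead
into one class of $E$. Summing \eqref{eq.balance} over blocks, we see that the two
sides send the same weight into every class. So $E$ is a lumping.
\end{proof}

\subsection{The chain stabilises early}

Let $M$, $D$ and $L$ be positive integers such that
$M\ge\sum_\lambda2^{|I_\lambda|+|J_\lambda|}$, every $p_i$ has degree at most $D$,
and every entry of every $\zeta_i$ has absolute value at most $L$. There are at most
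$M$ equations of the form \eqref{eq.balance}.

\begin{lemma}\label{lem.count}
In each dimension, $R_n$ has at most $\big(MD(2nL+1)^d\big)^d$ irreducible
components.
\end{lemma}

\begin{proof}
Let $\mathcal P$ consist of the polynomials $p(z+v)$, where $p=0$ is an equation
\eqref{eq.balance} and $v\in\Z^d$ has entries of absolute value at most $nL$. It has
at most $m=M(2nL+1)^d$ members. By induction, $R_n$ is a finite union of zero sets
of subfamilies of $\mathcal P$.

A component $Z$ of $R_n$ is thus a component of the zero set of some
$\mathcal P'\subseteq\mathcal P$. Start from $Z_0=\C^d$. As long as
$Z_k\supsetneq Z$, some $p\in\mathcal P'$ does not vanish on $Z_k$, and we let
$Z_{k+1}$ be a component of $Z_k\cap\{p=0\}$ containing $Z$. Each $Z_k$ has
codimension $k$, and the process ends at $Z$. By B\'ezout's inequality
\cite{Hei83}, the degrees of the components of $Z_k\cap\{p=0\}$ sum to at most
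$D\deg Z_k$. So the degrees of all varieties that can be reached in $k$ steps sum to
at most $(mD)^k\le(mD)^d$.
\end{proof}

\begin{prop}\label{prop.depth}
We have $R_{\ell+1}=R_\ell$ for $\ell=(4MDL)^{d^{2d+3}}$.
\end{prop}

\begin{proof}
Let $\Delta_n=R_n\setminus R_{n+1}$. Its Zariski closure is the union of the
components of $R_n$ that are not contained in $R_{n+1}$. We put
$\dim\varnothing=-1$.

If $z\in\Delta_{n+1}$, then the partitions witnessing $z\in\Phi(R_n)$ do not witness
$z\in\Phi(R_{n+1})$. So one of the points $z+\zeta_i+\zeta_j$ lies in $\Delta_n$.
Hence $\Delta_{n+1}$ is covered by finitely many translates of $\Delta_n$, and
\[
\dim\Delta_{n+1}\le\dim\Delta_n .
\]

For $0\le k\le d+1$, let $t_k$ be the least $n$ with $\dim\Delta_n\le d-k$, so that
$t_0=0$. Fix $k\le d$. A component of $R_{t_k}$ of dimension greater than $d-k$ is
contained in every later $R_n$: otherwise a dense open part of it would lie in some
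$\Delta_n$ with $n\ge t_k$.

For each $n$ with $t_k\le n<t_{k+1}$, choose a component $Z_n$ of $R_n$, of
dimension $d-k$, that is not contained in $R_{n+1}$. These varieties are distinct.
By the last paragraph none lies in a component of $R_{t_k}$ of larger dimension, so
each is itself a component of $R_{t_k}$. Lemma~\ref{lem.count} now gives
\[
t_{k+1}+1\le t_k+1+\big(MD(2t_kL+1)^d\big)^d\le\big(4MDL(t_k+1)\big)^{d^2}.
\]
It follows that $t_{d+1}\le(4MDL)^e$, where
$e=d^2+d^4+\dots+d^{2d+2}\le d^{2d+3}$. Since $\Delta_n$ is empty for
$n\ge t_{d+1}$, we are done.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm.complete}]
We compare the initial boundary states, and test whether the pair $z_0$ of initial
hidden states lies in $R_\ell$. This is correct by Propositions~\ref{prop.fixed}
and~\ref{prop.depth}. For $n=0,\dots,\ell$ in turn, we tabulate membership in $R_n$
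for the integer points within distance $(\ell-n)L$ of $z_0$ in the maximum norm.

We may take $M$, $D$ and $L$ at most exponential in the input size, so $\ell$ and
the number of entries in the tables are at most doubly exponential. Computing an
entry requires trying exponentially many partitions, and doing arithmetic on numbers
with exponentially many digits.
\end{proof}

Nothing in the two propositions requires the rate constants to be rational. The
bound $\ell$ depends neither on them nor on the initial states, and the equations
\eqref{eq.balance} are linear in them. This yields a parametric form of the result.

\begin{cor}
Given two $X$-networks with unspecified rate constants, one can compute finitely
many rational linear subspaces whose positive points are exactly the choices of real
rate constants that make the networks bisimilar.
\end{cor}

\begin{rmk}
We used only that each $p_i$ is a polynomial, is nonnegative on $\N^d$, and vanishes
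where the jump $\zeta_i$ would leave $\N^d$. After clearing denominators in
\eqref{eq.balance}, the argument also applies to rational functions of the hidden
counts that have the last two properties and whose denominators do not vanish on
$\N^d$, such as Michaelis--Menten and Hill rates. It does not apply to the rule for
ordinary Petri nets, where a transition has weight $1$ if $h\ge\alpha$ and weight
$0$ otherwise. That rule is what Jan\v{c}ar's undecidability proof exploits.
\end{rmk}

\subsection{A matching lower bound}

An \define{alternating vector addition system} has a finite set of states, two of
which are called $q_0$ and $q_f$, together with finitely many \define{unary rules}
$q\rx{u}q'$, where $u\in\Z^k$, and \define{fork rules} $q\to q_1\wedge q_2$. The
\define{winning} pairs $(q,v)$, with $v\in\N^k$, form the least set such that
$(q,v)$ is winning in each of these cases:
\begin{itemize}[noitemsep]
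\item $q=q_f$;
\item some unary rule $q\rx{u}q'$ has $v+u\ge0$ and $(q',v+u)$ winning;
\item some fork rule $q\to q_1\wedge q_2$ has $(q_1,v)$ and $(q_2,v)$ both winning.
\end{itemize}
All other pairs are \define{losing}. Courtois and Schmitz \cite{CS14} prove that
deciding whether $(q_0,0)$ is winning is \twoexp-complete.

We may assume that each unary rule changes at most one counter, by $\pm1$. To
arrange this, store each counter as coins of values $1,2,4,\dots$, and give each
state loops, through fresh states, that exchange a coin for two of half its value
and back. Then replace each unary rule by a path that pays and collects coins one at
a time.

The encoding of forks below is the disjunction gadget of Chen, van Breugel and
Worrell \cite{CBW12}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm.complete}]
The hidden species are the $k$ counters, two species $q^0,q^1$ for each state $q$,
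and four species $r^{ij}$, $i,j\in\{0,1\}$, for each fork rule $r$. The boundary
species are $B_f,B_1,B_2$ and one species $B_r$ for each rule. All rate constants
are $1$. A unary rule $r\colon q\rx{u}q'$, where $u=u^+-u^-$ is split into positive
and negative parts, gives the reactions
\[
q^i+u^-\to (q')^i+u^++B_r\qquad(i=0,1).
\]
A fork rule $r\colon q\to q_1\wedge q_2$ gives, for all $i$ and $j$,
\[
q^{\,i+j\bmod2}\to r^{ij}+B_r,\qquad
r^{ij}\to q_1^i+B_1,\qquad
r^{ij}\to q_2^j+B_2 .
\]
Finally we add $q_f^1\to q_f^1+B_f$. We claim that the hidden states $q^0+v$ and
$q^1+v$ are related by a lumping if and only if $(q,v)$ is losing. The theorem then
follows on taking $q_0^0$ and $q_0^1$ as the two initial states.

We show by induction that they are not related when $(q,v)$ is winning. If $q=q_f$,
only one of them can produce $B_f$. If the pair wins by a unary rule $r$, each state
has exactly one transition producing $B_r$, and the two successors are not related.
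If it wins by a fork rule $r$, the transitions producing $B_1$ and $B_2$ show that
no two of the four states $r^{ij}+v$ are related. Since $q^0+v$ leads to two of them
and $q^1+v$ to the other two, these states are not related either.

Conversely, identify $q^0+v$ with $q^1+v$ whenever $(q,v)$ is losing. For each fork
rule, let the class of $r^{ij}+v$ forget the index $i$ if $(q_1,v)$ is losing, and
the index $j$ if $(q_2,v)$ is losing. Condition \eqref{eq.lump} clearly holds for
the states $r^{ij}+v$. If $(q,v)$ is losing, then $q\neq q_f$, every enabled unary
rule leads to a losing pair, and every fork from $q$ has a losing branch. Flipping
the index of that branch matches the successors of $q^0+v$ with those of $q^1+v$. So
we have defined a lumping.
\end{proof}

\section{Observational equivalence is undecidable}\label{sec.law}

We now turn to the ideal black box. Recall that a \define{two-counter machine} has
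finitely many instructions, each of which halts, increments a counter, or tests a
counter and decrements it if it is nonzero. It is undecidable whether such a machine
halts when started with both counters zero \cite{Min67}.

\begin{thm}\label{thm.law}
From a two-counter machine one can compute two trimolecular networks, with two
boundary species, that are observationally equivalent if and only if the machine
does not halt. In both networks, almost surely only finitely many reactions fire.
\end{thm}

In particular, no black box functor with decidable equality has observational
equivalence as its kernel, and no effective system of rules derives precisely the
true equivalences. The proof is given after three lemmas.

\subsection{Signed programs}

The difference of two laws behaves as though rates could be negative. The following
notion makes this precise.

\begin{defn}
A \define{signed program} $P$ has a finite set of counters, a finite set of
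\define{control states} with an initial one $q_0$, and a finite multiset of rules
\[
q+\alpha\rx{c}q'+\beta .
\]
Here $q$ is a control state, $q'$ is a control state or one of two final states
$\out$ and $\dead$, the vectors $\alpha,\beta$ count tokens in the counters, and $c$
is a nonzero rational number of either sign.

The program runs as a Markov chain, starting in $q_0$ with empty counters. In
control state $q$ with counter values $x$, the rule above fires at rate
$|c|\ff{x}{\alpha}$. We say that $P$ \define{terminates} if almost surely only
finitely many rules fire. Let $\tau$ be the time at which $\out$ is reached, or
$\infty$ if it never is, and let $\sigma=\pm1$ be the product of the signs of the
rules fired. The \define{transform} of $P$ is
\[
F_P(s)=\E\big[\sigma e^{-s\tau};\ \tau<\infty\big],\qquad s\ge0 .
\]
\end{defn}

Equivalently, $F_P(s)$ is a sum over all finite runs that end in $\out$. Each step
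of a run contributes the factor $c\ff{x}{\alpha}/(s+\Lambda)$, where $\Lambda$ is
the total rate of all rules in the current configuration. This sum converges
absolutely.

We turn $P$ into two genuine networks $N^+(P)$ and $N^-(P)$. Their species are the
counters and two copies $q^+,q^-$ of each control or final state, and their boundary
is $\{\out^+,\out^-\}$. Each rule gives two reactions
\[
q^{\epsilon}+\alpha\rx{|c|}(q')^{\epsilon\operatorname{sgn}c}+\beta
\qquad(\epsilon=\pm).
\]
The initial state of $N^\pm(P)$ is one molecule of $q_0^\pm$.

\begin{lemma}\label{lem.double}
If $P$ terminates, then $N^+(P)$ and $N^-(P)$ are observationally equivalent if and
only if $F_P(s)=0$ for all $s>0$.
\end{lemma}

\begin{proof}
In $N^+(P)$ the only boundary event is the arrival of one molecule of $\out^\sigma$
at time $\tau$. Let $\mu^\pm$ be the subprobability law of the arrival time of
$\out^\pm$. In $N^-(P)$ these two measures are exchanged. As $F_P$ is the Laplace
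transform of $\mu^+-\mu^-$, it vanishes exactly when the two boundary processes have
the same law.

No boundary species is a reactant. So in any context the hidden species of
$N^\pm(P)$ evolve on their own and make finitely many jumps, while the rest of the
system receives at most one molecule from this independent source. Its law therefore
depends only on the laws of the two arrival times.
\end{proof}

\subsection{A zero test by cancellation}

No reaction can require that a species be absent. A signed program can nevertheless
test for zero, if we look only at $s=0$.

Fix a two-counter machine. By adding instructions at the start, we may assume that
it never returns to its first instruction $q_0$, and that it runs forever if started
with a nonzero counter. We define a signed program $P_0$ with the same counters and
with one control state for each instruction.

A halting instruction $q$ gives the rule $q\rx1\out$. An instruction $q$ that
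increments $U$ and goes to $q'$ gives $q\rx1q'+U$. An instruction $q$ that
decrements $U$ and goes to $q'$ if $U$ is nonzero, and goes to $q''$ otherwise, gives
three further control states $A,B,C$ and the rules
\begin{align*}
q+U&\rx1q', & q&\rx1A, & q&\rx1B,\\
A&\rx1q'', & A+U&\rx2\dead+U,\\
B+U&\rx2C, & B&\rx1\dead,\\
C&\rx{-1}q''+U, & C+U&\rx2\dead+U .
\end{align*}
In addition to all these, every control state has a rule of rate $1$ leading to
$\dead$, with no other reactants.

The total rate grows at most linearly with the number of steps, so the chain does
not explode. By the last rule, the time it spends in control states has mean at most
$1$. Thus $P_0$ terminates.

\begin{lemma}\label{lem.zero}
If the machine halts then $F_{P_0}(0)>0$, and otherwise $F_{P_0}(0)=0$. If $P_0$ is
instead started with a nonzero counter, its transform vanishes at $s=0$.
\end{lemma}

\begin{proof}
Consider a test instruction entered with $u$ tokens in $U$. The total rates in $q$,
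$A$ and $B$ are $u+3$, $2u+2$ and $2u+2$. The state $C$ can be reached only if
$u\ge1$. It is then entered with $u-1$ tokens and has total rate $2u$. Both routes
to $q''$ leave the counters unchanged, and at $s=0$ their weights sum to
\[
\frac1{u+3}\left(\frac1{2u+2}
-\mathbf 1_{u\ge1}\cdot\frac{2u}{2u+2}\cdot\frac1{2u}\right)
=\frac16\,\mathbf 1_{u=0}.
\]
The route to $q'$ has weight $u/(u+3)$. So for every kind of instruction, the total
weight of passing to a given next configuration is positive if the machine makes
that step, and zero if it does not. We group the absolutely convergent sum for the
transform by the sequence of machine configurations. Only the true run of the
machine can contribute, and it does so exactly when it halts.
\end{proof}

\subsection{Erasing time}

The cancellation just found fails for $s>0$, because the two routes take different
amounts of time. It would be restored if the program ran infinitely fast. We now
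obtain that limit as the value of a telescoping series, each of whose terms runs the
program at a finite speed. Define
\[
\Psi_n(s)=\prod_{j=1}^{n-1}\frac{j(j+1)}{j(j+1)+s},
\qquad
\Psi(s)=\lim_{n\to\infty}\Psi_n(s)>0 .
\]

\begin{lemma}\label{lem.erase}
Let $P$ be a terminating signed program in which each control state $q$ has a rule
$q\rx1\dead$. One can construct a terminating signed program $\widehat P$ with
\[
F_{\widehat P}(s)=\frac{\Psi(s+1)}{2(s+1)(s+2)}\,F_P(0).
\]
If the rules of $P$ have at most one counter token on the left, then those of
$\widehat P$ have at most two.
\end{lemma}

\begin{proof}
Fix $s>0$ and add a new counter $Z$. Let $P^{(1)}$ be a copy of $P$ in which one
token of $Z$ is added to both sides of every rule. With $n\ge1$ tokens in $Z$, it
runs $n$ times as fast as $P$, so its transform is
\[
f_n=F_P(s/n).
\]

Let $P^{(2)}$ be a second such copy, with two changes. Rules leading to $\out$ lead
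to $\dead$ instead. Also, for each control state $q$, the rule that comes from
$q\rx1\dead$ is replaced by
\[
q^{(2)}+Z\rx1q^{(1)}+2Z ,
\]
which switches to the first copy and raises the speed by one. Neither change alters
any total rate. Measured in the time of $P$, a run from $q_0^{(2)}$ to $\out$ is
therefore a run of $P$ to $\out$ together with a switching time $t\in[0,\tau]$, and
its weight is the weight of that run of $P$ times $dt$. Starting with $n$ tokens in
$Z$, the transform is thus
\begin{equation}\label{eq.g}
g_n=\E\left[\sigma\int_0^\tau e^{-st/n-s(\tau-t)/(n+1)}\,dt;\ \tau<\infty\right]
=\frac{n(n+1)}{s}\,(f_{n+1}-f_n).
\end{equation}

Next add a control state $G$, which chooses the speed, with the rules
\begin{align*}
G+2Z&\rx1G+3Z, & G+Z&\rx{1/2}q_0^{(2)}+Z,\\
G+Z&\rx1G+2Z, & G+Z&\rx{-1/2}q_0^{(1)}+Z .
\end{align*}
With $n$ tokens,a token is added at rate $n(n-1)+n=n^2$, and the total rate is $n(n+1)$. Starting in
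$G$ with one token, the weight of reaching $n$ tokens is
\begin{equation}\label{eq.reach}
\prod_{j=1}^{n-1}\frac{j^2}{j(j+1)+s}=\frac{\Psi_n(s)}{n}.
\end{equation}
The runs that leave $G$ with exactly $n$ tokens therefore contribute
\[
\frac{\Psi_n}{n}\cdot\frac{n/2}{n(n+1)+s}\,(g_n-f_n)
=\frac{\Psi_{n+1}}{2n(n+1)}\,(g_n-f_n)
=\frac{\Psi_{n+1}f_{n+1}-\Psi_nf_n}{2s}.
\]
The last step uses \eqref{eq.g} and
$\Psi_n=\Psi_{n+1}\big(1+\frac{s}{n(n+1)}\big)$. By dominated convergence
$f_n\to F_P(0)$. Summing over $n$, we find that the transform from $G+Z$ is
\begin{equation}\label{eq.tele}
\frac{\Psi(s)F_P(0)-F_P(s)}{2s}.
\end{equation}

It remains to cancel the second term. Give $G$, and each control state of $P^{(1)}$
and $P^{(2)}$, a further rule of rate $1$ leading to $\dead$, with no other
reactants. This replaces $s$ by $s+1$ in all the transforms above. Then add a control
state $W$ and a new initial state $I$, with the rules
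\[
I\rx1G+Z,\qquad I\rx1W+Z,\qquad W\rx{1/2}q_0^{(1)},\qquad W\rx{1/2}\dead .
\]
This completes $\widehat P$. The transform from $W+Z$ is $F_P(s+1)/(2(s+1))$. Adding
it to \eqref{eq.tele}, evaluated at $s+1$, and dividing by $s+2$ gives the stated
formula.

By \eqref{eq.reach} with $s=0$, the probability of reaching $n$ tokens while in $G$
is at most $1/n$. So $G$ is almost surely left after finitely many steps. After that
the program follows a run of $P$, with at most one switch and possibly cut short.
Hence $\widehat P$ terminates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.law}]
Take the networks $N^\pm(\widehat{P_0})$. Each reaction has one control molecule and
at most two counter tokens as reactants, and $\widehat{P_0}$ terminates. By
Lemmas~\ref{lem.double} and~\ref{lem.erase}, the networks are observationally
equivalent exactly when $F_{P_0}(0)=0$. By Lemma~\ref{lem.zero}, this happens
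exactly when the machine does not halt.
\end{proof}

\subsection{The bimolecular case}

Lemma~\ref{lem.erase} uses a third reactant to control the speed, and we do not know
whether this can be avoided. Even with two reactants, however, observational
equivalence is much harder than bisimilarity.

\begin{prop}
Observational equivalence of bimolecular networks has no primitive recursive
decision procedure.
\end{prop}

\begin{proof}
For vector addition systems with unary rules only, deciding whether $(q_f,0)$ is
reachable from $(q_0,0)$ is not primitive recursive \cite{CO21,Ler21}. We may assume
that each rule changes one counter by $\pm1$. Form a signed program with two
counters $U^+,U^-$ for each counter $U$, translating increments and decrements as
\[
q\rx{\pm1}q'+U^\pm\qquad\text{and}\qquad q+U^\pm\rx{\pm1}q' .
\]
Add $q_f\rx1\out$, and $q\rx1\dead$ for every $q$. This program terminates for the
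same reason as $P_0$.

The sign of a run is always the product of the superscripts of the tokens present.
Conditionally on the history of the control state and of the totals $U^++U^-$, these
superscripts are independent fair coins. Hence the transform is the expectation of
$e^{-s\tau}$ over the runs that reach $\out$ with no tokens left. It is nonzero
exactly when $(q_f,0)$ is reachable, and Lemma~\ref{lem.double} applies.
\end{proof}

\section{Applications: steady states and identifiability}\label{sec.application}

We close with two questions that have algorithmic answers for the deterministic rate
equation, and show that they have none for the stochastic one.

\subsection{Stochastic steady states}

Baez and Pollard's functor discards the dynamics and keeps only the steady states.
The stochastic counterpart of a steady state is a stationary distribution. Gamarnik
\cite{Gam07} proved undecidability results for the stationary distributions of random
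walks that can sense when a coordinate is zero. Our zero test gives such a result
under mass action.

\begin{thm}
It is undecidable whether the boundary species of two bimolecular networks have the
same stationary distribution, even given that both chains are irreducible and
positive recurrent on their reachable states.
\end{thm}

\begin{proof}
Start from $N^\epsilon(P_0)$, where $\epsilon=\pm$. Merge $\dead^+$ and $\dead^-$
into a single species $R$, and add the reactions
\[
\out^+\rx1R,\qquad \out^-\rx1R,\qquad R\rx1q_0^\epsilon,\qquad
R+U\rx1R\quad\text{for each counter }U .
\]
The rates grow at most linearly, so the chain does not explode. Cut its trajectory
into cycles at the successive visits to $q_0^\epsilon$. A cycle has mean duration at
most $3$.

Tokens are created only in control states, at rate at most $1$, so a cycle creates
at most one token on average. Each token present on entering $R$ survives that state
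with probability $1/2$. So if a cycle starts with $u$ tokens, the next starts with
at most $(u+1)/2$ on average, and with none with positive probability. By Foster's
criterion, the expected number of cycles between two starts with empty counters is
finite. It follows that the chain is irreducible and positive recurrent on its
reachable states.

Its stationary distribution $\pi$ is proportional to the expected occupation times
between two starts with empty counters. Take $\epsilon=+$. Within one cycle, the
expected time spent in $\out^+$, minus that spent in $\out^-$, is the transform at
$s=0$ of $P_0$ started from the current counter values. By Lemma~\ref{lem.zero}, only
the first cycle can contribute. Hence $\pi(\out^+)=\pi(\out^-)$ exactly when the
machine does not halt. Changing $\epsilon$ exchanges these two probabilities, and
they determine the stationary distribution of the boundary.
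\end{proof}

\subsection{Identifiability}

Unknown rate constants in a network are \define{identifiable} if different values of
them give different laws for the boundary process. For partially observed rational
differential equations, identifiability can be decided by an algorithm
\cite{HOPY20}. For stochastic networks in which all species are observed, it has
been studied by Enciso, Erban and Kim \cite{EEK21}. With hidden species, no general
test exists.

\begin{cor}
Identifiability is undecidable for nonexplosive trimolecular networks with two
boundary species and two unknown rate constants.
\end{cor}

\begin{proof}
To the reactions of $N^+(\widehat{P_0})$, add $J\rx{\theta_1}I^+$ and
$J\rx{\theta_2}I^-$, and start from one molecule of the new hidden species $J$. Let
$K(s)=\E[e^{-s\tau}]$ for the program $\widehat{P_0}$. The sum and the difference of
the laws of the two arrival times have Laplace transforms
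\[
\frac{\theta_1+\theta_2}{s+\theta_1+\theta_2}\,K(s)
\qquad\text{and}\qquad
\frac{\theta_1-\theta_2}{s+\theta_1+\theta_2}\,F_{\widehat{P_0}}(s).
\]
If the machine halts, then $K\ge F_{\widehat{P_0}}>0$, and these functions determine
$\theta_1$ and $\theta_2$. If it does not, the second function vanishes, and the law
depends only on $\theta_1+\theta_2$.
\end{proof}

\begin{thebibliography}{HOPY20}

\bibitem[BC18]{BC18} J.\ C.\ Baez and K.\ Courser, Coarse-graining open Markov
processes, {\sl Theory Appl.\ Categ.} {\bf 33} (2018), 1223--1268.

\bibitem[BP17]{BP17} J.\ C.\ Baez and B.\ S.\ Pollard, A compositional framework for
reaction networks, {\sl Rev.\ Math.\ Phys.} {\bf 29} (2017), 1750028.

\bibitem[BDSW17]{BDSW17} M.\ Benedikt, T.\ Duff, A.\ Sharad and J.\ Worrell,
Polynomial automata: zeroness and applications, {\sl LICS 2017}.

\bibitem[CPT+21]{CPT21} L.\ Cardelli, I.\ C.\ Perez-Verona, M.\ Tribastone,
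M.\ Tschaikowski, A.\ Vandin and T.\ Waizmann, Exact maximal reduction of stochastic
reaction networks by species lumping, {\sl Bioinformatics} {\bf 37} (2021),
2175--2182.

\bibitem[CBW12]{CBW12} D.\ Chen, F.\ van Breugel and J.\ Worrell, On the complexity
of computing probabilistic bisimilarity, {\sl FoSSaCS 2012}.

\bibitem[CS14]{CS14} J.-B.\ Courtois and S.\ Schmitz, Alternating vector addition
systems with states, {\sl MFCS 2014}, Lecture Notes in Computer Science 8634,
220--231.

\bibitem[CDS16]{CDS16} R.\ Cummings, D.\ Doty and D.\ Soloveichik, Probability 1
computation with chemical reaction networks, {\sl Nat.\ Comput.} {\bf 15} (2016),
245--261.

\bibitem[CO21]{CO21} W.\ Czerwi\'nski and \L.\ Orlikowski, Reachability in vector
addition systems is Ackermann-complete, {\sl FOCS 2021}.

\bibitem[EEK21]{EEK21} G.\ Enciso, R.\ Erban and J.\ Kim, Identifiability of
stochastically modelled reaction networks, {\sl European J.\ Appl.\ Math.} {\bf 32}
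(2021), 865--887.

\bibitem[FHY23]{FHY23} A.\ Finkel, S.\ Haddad and L.\ Ye, About decisiveness of
dynamic probabilistic models, {\sl CONCUR 2023}.

\bibitem[Fon18]{Fon18} B.\ Fong, Decorated corelations, {\sl Theory Appl.\ Categ.}
{\bf 33} (2018), 608--643.

\bibitem[FS18]{FS18} B.\ Fong and M.\ Sarazola, A recipe for black box functors.
Available as \href{https://arxiv.org/abs/1812.03601}{arXiv:1812.03601}.

\bibitem[Gam07]{Gam07} D.\ Gamarnik, On the undecidability of computing stationary
distributions and large deviation rates for constrained random walks, {\sl Math.\
Oper.\ Res.} {\bf 32} (2007), 257--265.

\bibitem[Gou10]{Gou10} J.\ Goubault-Larrecq, Noetherian spaces in verification,
{\sl ICALP 2010}.

\bibitem[Hei83]{Hei83} J.\ Heintz, Definability and fast quantifier elimination in
algebraically closed fields, {\sl Theoret.\ Comput.\ Sci.} {\bf 24} (1983),
239--277.

\bibitem[HMPR13]{HMPR13} J.\ Hillston, A.\ Marin, C.\ Piazza and S.\ Rossi,
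Contextual lumpability, {\sl ValueTools 2013}.

\bibitem[HOPY20]{HOPY20} H.\ Hong, A.\ Ovchinnikov, G.\ Pogudin and C.\ Yap, Global
identifiability of differential models, {\sl Comm.\ Pure Appl.\ Math.} {\bf 73}
(2020), 1831--1879.

\bibitem[Jan95]{Jan95} P.\ Jan\v{c}ar, Undecidability of bisimilarity for Petri nets
and some related problems, {\sl Theoret.\ Comput.\ Sci.} {\bf 148} (1995), 281--301.

\bibitem[KS60]{KS60} J.\ G.\ Kemeny and J.\ L.\ Snell, {\sl Finite Markov Chains},
Van Nostrand, Princeton, 1960.

\bibitem[LS91]{LS91} K.\ G.\ Larsen and A.\ Skou, Bisimulation through probabilistic
testing, {\sl Inform.\ and Comput.} {\bf 94} (1991), 1--28.

\bibitem[LS21]{LS21} R.\ Lazi\'c and S.\ Schmitz, The ideal view on Rackoff's
coverability technique, {\sl Inform.\ and Comput.} {\bf 277} (2021), 104582.

\bibitem[Ler21]{Ler21} J.\ Leroux, The reachability problem for Petri nets is not
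primitive recursive, {\sl FOCS 2021}.

\bibitem[Min67]{Min67} M.\ L.\ Minsky, {\sl Computation: Finite and Infinite
Machines}, Prentice-Hall, Englewood Cliffs, 1967.

\bibitem[MS04]{MS04} M.\ M\"uller-Olm and H.\ Seidl, Computing polynomial program
invariants, {\sl Inform.\ Process.\ Lett.} {\bf 91} (2004), 233--244.

\bibitem[NY99]{NY99} D.\ Novikov and S.\ Yakovenko, Trajectories of polynomial vector
fields and ascending chains of polynomial ideals, {\sl Ann.\ Inst.\ Fourier}
{\bf 49} (1999), 563--609.

\bibitem[SCWB08]{SCWB08} D.\ Soloveichik, M.\ Cook, E.\ Winfree and J.\ Bruck,
Computation with finite stochastic chemical reaction networks, {\sl Nat.\ Comput.}
{\bf 7} (2008), 615--633.

\end{thebibliography}
\end{document}
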